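\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title{Real-analyticity of 2-dimensional metrics and magnetic fields with two integrals meromorphic in momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a smooth Riemannian metric on a surface is real-analytic if and only if, near each point, its geodesic flow has two independent integrals that are meromorphic along the fibres of the unit cotangent bundle. The integrals may be transcendental in the momenta, they need only be smooth in the position, and no points are excluded from the conclusion. The same holds for magnetic flows on a single energy level, where the magnetic field is forced to be analytic too. For geodesic flows with polynomial integrals, analyticity outside a discrete set was conjectured by V.~Matveev. As an application, Kiyohara's Zoll metrics are not superintegrable even with rational or fibrewise meromorphic integrals.
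\end{abstract}

\section{Introduction}

Let $g$ be a Riemannian metric on a connected surface $M$. All data are smooth, which means $C^\infty$. The geodesic flow has the Hamiltonian $H=\frac12 g^{ij}p_ip_j$, and we consider it on the unit cotangent bundle $S^*M$. An \emph{integral} is a real function whose derivative along the flow vanishes. If $z$ is an isothermal coordinate on $U\subset M$, then $g=e^{2u}|dz|^2$ and the unit covectors are $e^u\,\mathrm{Re}(\bar\mu\,dz)$ with $|\mu|=1$. So a function on $S^*U$ is a Fourier series $\sum F_k(x)\mu^k$. It is polynomial in momenta when the series is finite.

We call a smooth function \emph{fibrewise analytic} if, locally in $x$, it extends to a smooth function on $U\times\{r_0<|\mu|<1/r_0\}$, $r_0<1$, that is holomorphic in $\mu$. Equivalently, its coefficients $F_k(x)$ decay exponentially, locally uniformly in $x$. We call a function \emph{fibrewise meromorphic} if, over a neighbourhood of each point of $M$, it is a quotient $P/Q$ of real fibrewise analytic functions in lowest terms. By this we mean that $P(x,\cdot)$ and $Q(x,\cdot)$ never both vanish identically, and that for a dense set of $x$ they have no common zero in the annulus. Polynomials in momenta and rational functions in lowest terms are examples. Nothing is required at the zero section of $T^*M$, so the classical reduction of analytic integrals to polynomial ones does not apply.

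Metrics with two independent polynomial integrals besides $H$ are called superintegrable. They have been studied since Koenigs; see \cite{MS,DMPS} for examples with cubic integrals. Rational integrals are studied in \cite{Kozlov,AA,Kruglikov}. Matveev \cite[Conjecture 1]{Matveev} conjectured that a polynomially superintegrable metric and its integrals are real-analytic in isothermal coordinates, outside a discrete set. He proved this for metrics that have constant curvature on an open set. We do not know of a stronger result in the literature.

We show that polynomiality plays no role in this phenomenon. For a much larger class of integrals, superintegrability characterizes analytic metrics.

\begin{theorem}\label{thm:main}
Let $g$ be a smooth Riemannian metric on a connected surface $M$. Suppose that its geodesic flow on $S^*M$ has two fibrewise meromorphic integrals whose differentials are linearly independent at one point. Then $g$ is real-analytic in every isothermal coordinate system, and so is every fibrewise analytic integral.

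Conversely, if $g$ is real-analytic, then every point has a neighbourhood $U$ such that the flow has two functionally independent fibrewise analytic integrals on $S^*U$.
\end{theorem}

Theorem \ref{thm:main} contains Matveev's conjecture, with an empty exceptional set, and its analogue for rational integrals. Its hypothesis holds locally for every analytic metric, whereas a generic metric has no nontrivial polynomial integral even locally \cite{KM}. The approach of \cite{Matveev} uses a finite system of PDEs and an algebraic relation between the integrals and their Poisson bracket. Neither is available for our class of integrals.

We will prove a more general statement. Let $\beta$ be a smooth 2-form on $M$. The \emph{magnetic flow} is the flow of $H$ with respect to the symplectic form $dp_i\wedge dx^i+\beta$.

\begin{theorem}\label{thm:mag}
Suppose that the magnetic flow of $(g,\beta)$ on the single energy level $S^*M$ has two fibrewise meromorphic integrals whose differentials are linearly independent at one point. Then $g$, $\beta$ and all fibrewise analytic integrals are real-analytic in every isothermal coordinate system. The converse holds locally, as in Theorem \ref{thm:main}.
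\end{theorem}

By the Maupertuis principle this also covers the Hamiltonian $H+V$. Two such integrals on the level $E$, over a domain where $V<E$, make $(E-V)g$ and $\beta$ analytic there. If this happens on two levels, then $g$ and $V$ are analytic separately.

Kiyohara \cite{Kiyohara} constructed Zoll metrics of nonconstant curvature on the sphere that have a polynomial integral $F_K$ of arbitrarily high degree and have curvature one on an open set. Matveev deduced from his result that they have no further independent polynomial integral, and thereby solved Conjectures (b) and (c) of \cite{BKF}. These metrics are not analytic. So by Theorem \ref{thm:main} \emph{every fibrewise meromorphic integral of a Kiyohara metric is functionally dependent on $F_K$ on $S^*M$}. More generally, no non-analytic Zoll metric has two independent fibrewise meromorphic integrals, although it has two independent smooth ones.

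\begin{remark}{\rm
One integral is not enough in Theorem \ref{thm:main}, and the second one cannot be allowed to omit even a pair of opposite directions. Take $g=dx^2+f(x)^2dy^2$, where $f>0$ is smooth, equal to $1$ for $x\le0$ and strictly decreasing for $x>0$. This metric is not analytic. It has the integral $p_y$ and, on $S^*M\cap\{p_x\neq0\}$, the independent integral
$$
y-\mathrm{sign}(p_x)\int_0^x\frac{p_y\,d\xi}{f(\xi)\sqrt{f(\xi)^2-p_y^2}},
$$
which is analytic in the momenta there.}
\end{remark}

The proof uses the transport twistor space of Bohr and Paternain \cite{BP1,BP2}, a relative of the twistor spaces of Hitchin \cite{Hitchin} and LeBrun and Mason \cite{LM}. The idea of recovering a geometry from a finite-dimensional holomorphic family of rational curves comes from twistor theory, and Fredholm reduction is a standard way to produce such families \cite{Douady}. The difficulty here is that the two integrals can become dependent on a set about which little is known. They then fail to define a complex surface containing the curves, and the family we get can be too large. The following criterion lets us find the surface inside it.

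\begin{theorem}\label{thm:cont}
Let $\Sigma\subset\R^2$ be open and connected, $\D$ a complex manifold, $\pi:\D\to\C^2$ holomorphic, and $t:\Sigma\to\D$ a smooth map with $\pi\circ t=\mathrm{id}$. Assume the following.
\begin{enumerate}[(a)]
\item There is a holomorphic function $h$ on $\D$ with $h\circ t\not\equiv0$ such that $t$ is real-analytic on $\{h\circ t\ne0\}$.
\item If $t$ is real-analytic on a connected open set $V\neq\emptyset$, then $t(V)$ lies in an irreducible closed analytic subset of $\D$ of complex dimension two on which $\pi$ has generic rank two.
\end{enumerate}
Then $t$ is real-analytic on $\Sigma$.
\end{theorem}

\section{Proof of Theorem \ref{thm:cont}}

We use a theorem of Malgrange \cite[Ch.~VI, Prop.~3.11]{Malgrange}: a germ of a smooth $k$-dimensional submanifold that lies in a real-analytic germ of dimension $k$ is a real-analytic submanifold. Call $s\in\Sigma$ \emph{analytic} if $t$ is real-analytic near $s$, and put $\eta=h\circ t$.

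\medskip\noindent{\it Step 1. If $t$ maps a neighbourhood of $s$ into a finite union of sets as in (b), then $s$ is analytic.}
Let $L$ be one of these sets. Outside a subset of complex dimension at most one, $\pi|_L$ is a local biholomorphism. So the real-analytic set $L\cap\pi^{-1}(\R^2)$ has real dimension at most two. By Malgrange's theorem the image of $t$ is a real-analytic submanifold near $t(s)$. The map $t$ is the inverse of the restriction of $\pi$ to it, and is therefore real-analytic.

\medskip\noindent{\it Step 2. If $\eta$ is not flat at $s$, then $s$ is analytic.}
We use induction on the order $n$ of vanishing of $\eta$ at $s$. The case $n=0$ is (a). If $n\geq1$, some derivative of order $n-1$ of $\mathrm{Re}\,\eta$ or $\mathrm{Im}\,\eta$ vanishes at $s$ and has nonzero differential there. Its zero set is a smooth curve that cuts a small neighbourhood of $s$ into two connected halves. At every point of these halves $\eta$ has order less than $n$, so $t$ is real-analytic on both. By (b) and continuity, $t$ maps the whole neighbourhood into a union of two sets as in (b). Step 1 applies.

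\medskip\noindent{\it Step 3.}
Let $V$ be a component of the set of analytic points on which $\eta\not\equiv0$, and let $L\supset t(V)$ be given by (b). Then $L\cap\{h=0\}$ has complex dimension at most one. Suppose that $\eta$ is flat at a point $s\in\Sigma\cap\overline V$. Each branch of $L\cap\{h=0\}$ at $t(s)$ is mapped by $\pi$ to a point or a curve. So there is a nonzero holomorphic germ $f$ at $s\in\C^2$ such that $f\circ\pi$ vanishes on these branches. By the Nullstellensatz,
$$(f\circ\pi)^n=hf_1+f_2$$
for some $n$ and some germs $f_1,f_2$, with $f_2$ vanishing on $L$. The function $f_2\circ t$ vanishes on $V$ near $s$ and is therefore flat at $s$. Hence $f^n|_{\R^2}$ is flat at $s$, which is impossible.

By Step 2, $V$ is closed in $\Sigma$, so $V=\Sigma$. Theorem \ref{thm:cont} is proved.

\section{A finite-dimensional holomorphic family containing the fibres}

\subsection{Setup and scheme}

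Let $A_0,B_0$ be the integrals in Theorem \ref{thm:mag} and fix $x_0\in M$. We complexify each fibre of $S^*M$ to a Riemann sphere and cut it into two discs and an annulus around $|\mu|=1$. On the discs there are holomorphic integrals for any smooth $g$ and $\beta$. On the annulus we have $A_0,B_0$. Matching them along the two circles is a holomorphic Fredholm equation. This will give a map $t$ as in Theorem \ref{thm:cont}, and in \S\ref{sec:proof} we check (a) and (b).

Choose an isothermal coordinate $z$ centred at $x_0$, with $u(x_0)=0$, on a disc $U$ that we shrink when needed. Write $\beta=\frac12e^ub\,dz\wedge d\bar z$. The trajectories on $S^*U$ are the characteristic curves of
$$\omega=d\left(\tfrac12e^u(\mu^{-1}dz+\mu\,d\bar z)\right)+\beta.$$
From now on $\mu$ is a complex variable. Expanding gives
\begin{equation}\label{eq:omega}
\omega=\frac{e^u}{2\mu^2}\,(dz-\mu^2d\bar z)\wedge(d\mu+m\,d\bar z),\qquad m=\mu^3u_z+\mu^2b-\mu u_{\bar z}.
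\end{equation}
This closed form is annihilated by the commuting vector fields $\partial_{\bar\mu}$ and
$$\Xi=\partial_{\bar z}+\mu^2\partial_z-m\,\partial_\mu .$$
For $|\mu|\neq1$ these fields and their conjugates are linearly independent. By the Newlander--Nirenberg theorem they span the $(0,1)$-bundle of a complex structure on $U\times\{|\mu|<1\}$. This is the twistor space of \cite{BP1,BP2}.

A fibrewise meromorphic integral $F$ satisfies $\Xi F=0$ for $|\mu|=1$, and hence on its whole annulus. For two such integrals $dF\wedge dG$ is a multiple of $\omega$:
$$
dF\wedge dG=\{F,G\}\,\omega,\qquad \{F,G\}=2e^{-u}\mu^2(F_zG_\mu-F_\mu G_z).
$$
Since $\omega$ is closed, and real on $S^*U$, the function $\{F,G\}$ is again a real integral.

After replacing $A_0$ or $B_0$ by its reciprocal if necessary, the product $Q$ of their denominators does not vanish identically over $x_0$. Choose an annulus $\Lambda=\{r_1<|\mu|<r_2\}$ with $r_0<r_1<r_2<1$ such that $Q\ne0$ on $U\times\Lambda$. Then $A_0$, $B_0$ and $J_0=\{A_0,B_0\}$ are holomorphic functions on the connected complex surface $U\times\Lambda$.

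If $J_0$ vanishes over an open subset of $U$, it therefore vanishes on $U\times\Lambda$, and then on $S^*U$. So the set of points of $M$ near which $dA_0\wedge dB_0\equiv0$ is open and closed. By hypothesis it is empty. Thus $J_0\not\equiv0$ on $U\times\Lambda$, whatever the point $x_0$.

\subsection{Holomorphic coordinates along a fibre}

For $\beta=0$, holomorphic coordinates with much stronger boundary properties are constructed in \cite{BMP}. We need only the following.

\begin{lemma}\label{lem:W}
There is a biholomorphism $W=(W_1,W_2)$ from $U\times\{|\mu|<r_2\}$ onto an open subset of $\C^2$ such that $W(x_0,\mu)=(\mu,0)$ and
\begin{equation}\label{eq:W}
W_1=e^{-u}\mu+O(\mu^2),\qquad W_2=z+O(\mu^2),\qquad \omega=\kappa(W)\,\frac{dW_1\wedge dW_2}{W_1^2},
\end{equation}
where $\kappa$ is holomorphic and nowhere zero.
\end{lemma}
{\bf Proof.} A Stein submanifold of a complex manifold has a neighbourhood biholomorphic to a neighbourhood of the zero section of its normal bundle, by a map that is the identity on the submanifold (Docquier--Grauert and Siu, see \cite[\S3.3]{Forstneric}). Apply this to the disc $\{x_0\}\times\{|\mu|<1\}$, whose normal bundle is trivial. We get coordinates with $W(x_0,\mu)=(\mu,0)$.

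The complex curve $\{\mu=0\}$ is transversal to this disc and has the holomorphic coordinate $z$. Compose $W_2$ with a function of one variable, and subtract a function of $W_2$ from $W_1$, so that $W(x,0)=(0,z)$. The terms of order $\mu$ in $\Xi W_j=0$ show that $\partial_\mu W_j(x,0)=e^{-u}c_j(z)$ with $c_j$ holomorphic. Here $c_1(0)=1$ and $c_2(0)=0$. Replace $W_1$ by $W_1/c_1(W_2)$, and then $W_2$ by $W_2\exp(-W_1c_2(W_2)/W_2)$. These are changes of coordinates near $\{W_2=0\}$ that fix it pointwise, and they give the first two formulas.

By \eqref{eq:omega}, $\omega$ is closed and of type $(2,0)$, hence holomorphic for $\mu\ne0$. Both $\mu^2\omega$ and $W_1/\mu$ are smooth and nowhere zero if $U$ is small. This gives the third formula. Lemma \ref{lem:W} is proved.

\medskip
The form $\omega$ and all real integrals are invariant under $\mu\mapsto1/\bar\mu$ followed by complex conjugation. So everything has a mirror image in $|\mu|>1$, which we mark by a tilde. For example, $\tilde W(x,\mu)=\overline{W(x,1/\bar\mu)}$ and $\tilde\kappa(W)=\overline{\kappa(\overline W)}$.

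\subsection{Choice of integrals and parameters}\label{sec:cases}

Let $F\not\equiv 0$ be holomorphic on $U\times\Lambda$. Near $\{x_0\}\times\Lambda$ write
$$F=W_2^{v(F)}\Psi_F(W),\qquad \Psi_F(\cdot,0)\not\equiv0 .$$
Adding constants, we arrange that $v(A_0)=v(B_0)=0$. We now choose integrals $A$, $B$ and $J=\{A,B\}$, a parametrization $z=z(s)$ with $s\in\R^2$ near a point $s^0$, and a function $\varepsilon(s)$.

\medskip\noindent{\it Case I: $v(J_0)=0$.} Put $A=A_0$, $B=B_0$, $z(s)=s_1+is_2$, $s^0=0$ and $\varepsilon\equiv1$.

\medskip\noindent{\it Case II: $v(J_0)>0$.} Here $A_0,B_0$ are dependent along the whole fibre, and we use polar coordinates. Put $z(s)=s_1e^{is_2}$, $\varepsilon=s_1$ and $s^0=(0,\varphi)$, with $\varphi$ arbitrary. We find $A,B$ by a dimension count in the spirit of \cite[\S2]{Matveev}.

For a real polynomial $R$ in two variables write $v(R)=v(R(A_0,B_0))$, with $v(0)=\infty$. The brackets of $R(A_0,B_0)$ with $B_0$ and $A_0$ are $\pm J_0\,\partial_jR(A_0,B_0)$, and taking such a bracket lowers $v$ by at most one. Hence $v(R)\le v(\partial_jR)+v(J_0)+1$. If $R\ne0$ has degree at most $d$, then one of its derivatives of order at most $d$ is a nonzero constant, so
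$$v(R)\le d\,(v(J_0)+1).$$
These polynomials form a space of dimension $(d+1)(d+2)/2$. For large $d$, some graded piece of its filtration by $v$ therefore has real dimension at least three. So there are polynomials $A,B$ in $A_0,B_0$ with $v(A)=v(B)=k$ such that $\psi=\Psi_A(\cdot,0)$ and $\chi=\Psi_B(\cdot,0)$ are not proportional over $\C$. Multiplying both by $J_0$ if necessary, we have $k>0$. The Jacobian of $A,B$ with respect to $W$ begins with $k(\psi'\chi-\psi\chi')W_2^{2k-1}$, so $v(J)=2k-1$.

\medskip
In both cases
\begin{equation}\label{eq:eps}
\varepsilon^{1-v(A)-v(B)}=\varepsilon^{-v(J)} .
\end{equation}
Let $\cF=\{A,B,J,A_0,B_0\}$. Fix $N$ such that $Q^NF$ is holomorphic in $\mu$ for all $F\in\cF$. Fix $r\in(r_1,r_2)$ such that no $\Psi_F(\mu,0)$, $F\in\cF$, vanishes on $|\mu|=r$, and put $\cA=\{r<|\mu|<1/r\}$. Let $q_x$ be the monic polynomial whose roots are the zeros of $Q(x,\cdot)$ in $\cA$. The power sums of these roots are contour integrals, so $q_x$ has constant degree and depends smoothly on $x$. Since $A_0,B_0$ are in lowest terms,
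\begin{equation}\label{eq:lowest}
\text{for a dense set of $x$, every root of $q_x$ is a pole of $A_0$ or of $B_0$.}
\end{equation}

\subsection{The matching equations}

Let $E_\rho$ be the Banach algebra of series $\sum_{k\in\mathbb Z} c_k\mu^k$ with norm $\sum(1+|k|)\rho^k|c_k|$. Its elements are $C^1$ functions on $|\mu|=\rho$. Let $E_\rho^+$ and $E_\rho^-$ consist of the series with $k\geq0$ and $k\leq0$. Consider the complex affine Banach space of all
$$y=(s,q,w,\tilde w),\qquad s\in\C^2,\quad w\in(E_r^+)^2,\quad \tilde w\in(E_{1/r}^-)^2,$$
where $q$ is a monic polynomial of the same degree as $q_x$. Put
$$\gamma=(w_1,\varepsilon(s)w_2),\qquad\tilde\gamma=(\tilde w_1,\varepsilon(s)\tilde w_2).$$
For real $s$ let $x$ be the point with coordinate $z(s)$. Define $y(s)$ by $q=q_x$, $\gamma=W(x,\cdot)$ and $\tilde\gamma=\tilde W(x,\cdot)$. Since $W_2(x_0,\cdot)=0$, the map $s\mapsto y(s)$ is smooth also across $\varepsilon=0$. Put $y^0=y(s^0)$. At $y^0$ we have $\gamma=(\mu,0)$. In Case II, the equation $\Xi W_2=0$ gives at $y^0$
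$$w_2=(e^{i\varphi}-\mu^2e^{-i\varphi})\,\partial_zW_2(x_0,\mu),$$
and this has no zeros in $|\mu|\le r$ because $dW_2\ne0$.

For $F\in\cF$ and $y$ near $y^0$ define
$$
f_F=q^Nw_2^{v(F)}\Psi_F(\gamma)=\sum c_k\mu^k\in E_r,\qquad
\tilde f_F=q^N\tilde w_2^{v(F)}\tilde\Psi_F(\tilde\gamma)=\sum\tilde c_k\mu^k\in E_{1/r}.
$$
These depend holomorphically on $y$, as one sees by expanding $\Psi_F$ in a Taylor series around $(\mu,0)$. At $y^0$ they have no zeros on their circles. The function
$$P_F=\sum_{k<0}c_k\mu^k+\sum_{k\ge0}\tilde c_k\mu^k$$
is holomorphic in $\cA$ and $C^1$ on its closure. It has the boundary values $f_F,\tilde f_F$ exactly when
$$\cE_F(y):=\Big(\sum_{k\ge0}(c_k-\tilde c_k)\mu^k,\ \sum_{k<0}(\tilde c_k-c_k)\mu^k\Big)\in E_r^+\oplus\mu^{-1}E^-_{1/r}$$
vanishes. We have $\cE_F(y(s))=0$. Indeed, for $\varepsilon\neq0$ the functions $f_F,\tilde f_F$ are the boundary values of the holomorphic function $\varepsilon^{-v(F)}q_x^NF(x,\cdot)$, and the case $\varepsilon=0$ follows by continuity.

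\begin{lemma}\label{lem:fred}
The differential of $(\cE_A,\cE_B)$ at $y^0$ is a Fredholm operator.
\end{lemma}
{\bf Proof.} The variables $s,q$ are finite-dimensional, and the inclusions $E^+_{1/r}\to E^+_r$ and $E^-_r\to E^-_{1/r}$ are compact. So up to a compact operator the differential is the direct sum of two Toeplitz operators. The first one multiplies $\delta w$ by the matrix $G=\partial(f_A,f_B)/\partial(w_1,w_2)$ and keeps the terms with $k\geq0$. The second is analogous. By \eqref{eq:W}, \eqref{eq:eps} and $dA\wedge dB=J\omega$,
$$\det G=q^Nf_J\,\kappa(\gamma)/w_1^2 ,$$
first for $\varepsilon\ne0$ and then by continuity. So at $y^0$ the matrix $G$ is holomorphic and invertible near $|\mu|=r$. The commutator of the projection to $E_r^+$ with multiplication by an element of $E_r$ is compact, since it has finite rank for Laurent polynomials. Hence the Toeplitz operator of $G^{-1}$ is an inverse modulo compact operators. The same argument applies on $|\mu|=1/r$. Lemma \ref{lem:fred} is proved.

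\medskip
Compose $(\cE_A,\cE_B)$ with a projection onto the range of this differential. By the implicit function theorem, the zeros of the composition near $y^0$ form a finite-dimensional complex submanifold $\D$, which we take biholomorphic to a polydisc. On a small disc $\Sigma\subset\R^2$ around $s^0$, the map $s\mapsto y(s)$ is a smooth map
$$t:\Sigma\to\D,\qquad \pi\circ t=\mathrm{id},$$
where $\pi$ is the component $s$. We also write $t$ for a variable point of $\D$, and a prime denotes $\partial_\mu$. We take $\D$ so small that $q$ and all $P_F$ have no zeros in a fixed neighbourhood of $\partial\cA$ in $\overline{\cA}$, and that $\gamma_1,\tilde\gamma_1$ are close to $\mu,\mu^{-1}$.

\section{Proof of Theorem \ref{thm:mag}}\label{sec:proof}

\subsection{A meromorphic 1-form attached to a tangent vector}

For $t\in\D$ and $F\in\cF$ put $F(t,\mu)=\varepsilon^{v(F)}P_F/q^N$. Let $T$ be the smallest closed analytic subset of $\D$ containing $t(\Sigma)$. Holomorphic identities that hold on $t(\Sigma)$ hold on $T$. So for $t\in T$
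\begin{equation}\label{eq:match}
F(t,\mu)=\gamma_2^{v(F)}\Psi_F(\gamma)\quad\text{on } |\mu|=r,
\end{equation}
and likewise on $|\mu|=1/r$. Also, by \eqref{eq:W},
\begin{equation}\label{eq:norm}
\begin{array}{ll}
\gamma_1=a\mu+O(\mu^2),&\gamma_2=z(s)+O(\mu^2),\\[2pt]
\tilde\gamma_1=a\mu^{-1}+O(\mu^{-2}),\quad&\tilde\gamma_2=\tilde z(s)+O(\mu^{-2}),
\end{array}
\end{equation}
with the same $a=a(t)\neq0$ in both rows and with $\tilde z(s)=\overline{z(\bar s)}$. The functions $\gamma_1/\mu$ and $\gamma_1'$ have no zeros in $|\mu|\le r$, and similarly for $\tilde\gamma_1$ in the coordinate $1/\mu$.

Let $\Delta=q\prod_{F\in\cF}P_F$. Its zeros in $\cA$ are the roots of a monic polynomial with coefficients holomorphic on $\D$. Let $L\subset T$ be an irreducible closed analytic set on which $\varepsilon\not\equiv0$. A point of $L$ is \emph{good} if it is a nonsingular point, $\varepsilon\ne0$ there, and the number of distinct zeros of $\Delta$ takes its maximal value on $L$. The remaining points form a proper closed analytic subset of $L$.

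Near a good point the zeros of $\Delta$ do not split. So they are distinct holomorphic functions $\mu_i(t)$ on $L$, and near each of them
\begin{equation}\label{eq:unit}
\text{$q$ and every $F\in\cF$ have the form } (\mu-\mu_i(t))^k\cdot(\text{unit}),
\end{equation}
with constant integers $k$. A unit is a nonvanishing holomorphic function of $(t,\mu)$. We call $(L,s)$ a \emph{good pair} if $t$ maps a neighbourhood of $s\in\Sigma$ into $L$ and $t(s)$ is a good point of $L$.

Let $\delta$ be a holomorphic tangent vector to $L$ at a good point, and write
$$[F,G]_\delta=\delta F\cdot G'-\delta G\cdot F' .$$
The form $[F,G]_\delta\,d\mu$ does not change if we add a multiple of $\partial_\mu$ to $\delta$. So it can be computed in any fibre coordinate, even one depending on $t$. Define
$$
\theta_\delta=\kappa(\gamma)\frac{[\gamma_1,\gamma_2]_\delta}{\gamma_1^2}\,d\mu\quad\text{for }|\mu|\le r,\qquad
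\theta_\delta=\frac{[A,B]_\delta}{J}\,d\mu\quad\text{on }\overline{\cA},
$$
and use the first formula with tildes for $|\mu|\ge1/r$. By \eqref{eq:W}, \eqref{eq:match} and the chain rule, the formulas agree on the two circles. By Morera's theorem $\theta_\delta$ is a meromorphic 1-form on the Riemann sphere. Its poles lie among $0$, $\infty$ and the $\mu_i$. We call $\delta$ \emph{admissible} if $\theta_\delta$ has no poles in $\cA$.

If $F,G$ are products of integer powers of elements of $\cF$, then for any two tangent vectors $\delta,D$
\begin{equation}\label{eq:ratio}
[F,G]_D\,\theta_\delta=[F,G]_\delta\,\theta_D\quad\text{in }\cA .
\end{equation}
Indeed, on $|\mu|=r$ both $[F,G]_\delta$ and $\theta_\delta$ are multiples of $[\gamma_1,\gamma_2]_\delta$ by factors independent of $\delta$. So \eqref{eq:ratio} holds on this circle, and hence in $\cA$.

For a good pair $(L,s)$ we have $\varepsilon(s)\ne0$, so $z$ is a coordinate on $\Sigma$ near $s$. The vectors $\partial=\partial t/\partial z$ and $\bar\partial=\partial t/\partial\bar z$, computed in holomorphic coordinates on $\D$, are tangent to $L$. Their forms $\theta$ are the restrictions to the fibre of $\omega(\partial_z,\cdot)$ and $\omega(\partial_{\bar z},\cdot)$. By \eqref{eq:omega},
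\begin{equation}\label{eq:actual}
\theta_\partial=\tfrac12e^u\mu^{-2}d\mu,\qquad\theta_{\bar\partial}=-\tfrac12e^ud\mu .
\end{equation}
Thus $\partial$ and $\bar\partial$ are admissible, and their forms have no zeros in $\overline\cA$.

\begin{lemma}\label{lem:rigid}
Let $(L,s)$ be a good pair. An admissible vector $\delta$ at $t(s)$ with $d\pi(\delta)=0$ is zero.
\end{lemma}
{\bf Proof.} By \eqref{eq:norm} we have $\delta\gamma_1=O(\mu)$, $\gamma_2'=O(\mu)$ and $\delta\gamma_2=O(\mu^2)$. So $\theta_\delta$ has no pole at $0$, and in the same way none at $\infty$. A holomorphic 1-form on the sphere vanishes, so $\theta_\delta=0$.

It follows that $\delta\gamma=\nu\gamma'$ on $|\mu|\le r$, where $\nu=\delta\gamma_1/\gamma_1'$ is holomorphic and vanishes at $0$. Likewise $\delta\tilde\gamma=\nu\tilde\gamma'$ on $|\mu|\ge1/r$, where the vector field $\nu\partial_\mu$ is holomorphic and vanishes at $\infty$. By \eqref{eq:ratio} with $D=\partial$ we get $[F,G]_\delta=0$ for all $F,G\in\cF$. Moreover
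\begin{equation}\label{eq:imm}
[A,B]_\partial\,d\mu=J\theta_\partial ,
\end{equation}
so $A'$ and $B'$ have no common zero on $\partial\cA$. Hence there is a meromorphic function $\nu$ on $\cA$, continuous near the boundary, with $\delta F=\nu F'$ for all $F\in\cF$. By \eqref{eq:match} the three functions $\nu$ agree on the circles.

We claim that $\nu$ has no pole in $\cA$. At a zero or pole of some $F\in\cF$, the function $F'/F$ has a simple pole, and by \eqref{eq:unit} $\delta F/F$ has at most a simple pole. So their quotient $\nu$ is finite. At any other point $A,B,J$ are units, and \eqref{eq:imm} shows that $A'$ or $B'$ is nonzero. So $\nu$ is finite there too.

Thus $\nu\partial_\mu$ is a holomorphic vector field on the sphere vanishing at $0$ and $\infty$, that is, $\nu=c\mu$. The two rows of \eqref{eq:norm} give $\delta a=ca$ and $\delta a=-ca$, so $c=0$. Therefore $\delta w=\delta\tilde w=0$, and $\delta F=0$ for $F\in\cF$.

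By \eqref{eq:lowest} and the constancy of the exponents in \eqref{eq:unit}, every root $\mu_i$ of $q$ is a pole of $A_0$ or $B_0$. Then $\delta A_0=\delta B_0=0$ forces $\delta\mu_i=0$, so $\delta q=0$. All components of $\delta$ vanish. Lemma \ref{lem:rigid} is proved.

\subsection{Checking the hypotheses of Theorem \ref{thm:cont}}

\begin{lemma}\label{lem:a}
The map $t$ satisfies condition (a).
\end{lemma}
{\bf Proof.} Let $L$ be an irreducible component of $T$ on which $\varepsilon\not\equiv0$. The other components and the points of $L$ that are not good form a proper closed analytic subset $Y$ of $T$. By the minimality of $T$, it does not contain $t(\Sigma)$. Since $\D$ is Stein, there is a holomorphic function $h$ on $\D$ that vanishes on $Y$ but not on all of $t(\Sigma)$.

Suppose that $h(t(s))\ne0$. Then $(L,s)$ is a good pair. The coefficients of the principal parts of $\theta_\delta$ at the points $\mu_i(t)$ are linear in $\delta$ and holomorphic in $t$. So they are holomorphic 1-forms on $L$ near $t(s)$. By Lemma \ref{lem:rigid}, together with $d\pi_1,d\pi_2$ they span the cotangent space at $t(s)$. The forms $d\pi_1,d\pi_2$ are independent there because $\pi\circ t=\mathrm{id}$. Complete them to a coframe by some of these coefficients, and let $X_1,X_2$ be the first two fields of the dual frame.

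By \eqref{eq:actual} the derivatives of $t$ are admissible. Hence $\partial t/\partial s_j=X_j(t)$ near $s$ for $j=1,2$. So $t$ is obtained by composing the flows of two holomorphic vector fields, and is real-analytic near $s$. Lemma \ref{lem:a} is proved.

\begin{lemma}\label{lem:b}
The map $t$ satisfies condition (b).
\end{lemma}
{\bf Proof.} Let $t$ be real-analytic on a connected open set $V$, and let $L\subset T$ be the smallest closed analytic set containing $t(V)$. By the identity theorem, a holomorphic function on $\D$ that vanishes on the image of a nonempty open subset of $V$ vanishes on $L$. In particular $L$ is irreducible, and there is $s\in V$ such that $(L,s)$ is a good pair. We will show that, after a small change of $s$, every tangent vector to $L$ at $t(s)$ is admissible. Then $d\pi$ is injective on this tangent space by Lemma \ref{lem:rigid}, and it is surjective because $\pi\circ t=\mathrm{id}$. This gives (b).

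Call a meromorphic germ on $L$ at $t(s)$ \emph{algebraic} if it is a root of a nonzero polynomial with coefficients in $\mathcal O(\D)|_L$. Such germs form a field. If $G$ is holomorphic on $\D\times\cA$, then $G(t,\mu_i(t))$ is algebraic. Indeed, the power sums of the values of $G$ at the zeros of $\Delta$ are contour integrals of $G^n\Delta'/\Delta$, and so are holomorphic on $\D$. Apply this to the $\mu$-derivatives of $q$ and $P_F$. It follows that all Laurent coefficients of $A$ and $B$ at $\mu_i(t)$ are algebraic. We will use the following fact.
\begin{itemize}
\item[$(*)$] If $\phi$ is a holomorphic algebraic germ and $\phi\circ t$ is constant near $s$, then $\phi$ is constant.
\end{itemize}
To prove it, assume that the constant is zero. If $\phi\neq0$, it satisfies a polynomial equation whose free term is not identically zero on $L$. But this term vanishes on the image of a neighbourhood of $s$, and hence on $L$, a contradiction.

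Now fix $i$ and use the fibre coordinate $\sigma=\mu-\mu_i(t)$. If $A$ has a pole at $\sigma=0$, replace $A$ by $1/A$ and $J$ by $-J/A^2$, which does not change $\theta_\delta$. Treat $B$ in the same way. Then $A$ and $B$ are holomorphic near $\sigma=0$. By \eqref{eq:unit} and \eqref{eq:imm}, $J=\sigma^k\cdot(\text{unit})$ with $k\geq0$. If $k=0$, no $\theta_\delta$ has a pole at $\mu_i$. Let $k>0$, and put $c(t)=A|_{\sigma=0}$. There are two possibilities.

\medskip\noindent{\it The function $c\circ t$ is not constant near $s$.} After moving $s$ slightly, $Dc\ne0$ for $D=\partial$ or $D=\bar\partial$. Then $[A,J]_D$ has order exactly $k-1$ in $\sigma$. For every $\delta$, the function $[A,J]_\delta$ has order at least $k-1$. By \eqref{eq:ratio} and \eqref{eq:actual}, $\theta_\delta$ has no pole at $\mu_i$.

\medskip\noindent{\it The function $c\circ t$ is constant near $s$.} By $(*)$, $c$ is constant. We have $A\not\equiv c$ by \eqref{eq:imm}. Write $A-c=\alpha(t)\sigma^\ell+O(\sigma^{\ell+1})$ with $\alpha\not\equiv0$ and $\ell\geq1$. By $(*)$ we can move $s$ slightly so that $\alpha(t(s))\ne0$. Then $\tau=(A-c)^{1/\ell}$ is a fibre coordinate. In it $B=\sum_{j\geq0} B^{(j)}(t)\tau^j$ with algebraic coefficients, and
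$$\theta_\delta=-\frac{\ell\,\tau^{\ell-1}}{J}\sum_{j\geq0}\delta B^{(j)}\,\tau^j\,d\tau .$$
This has no pole at $\tau=0$ if and only if $\delta B^{(j)}=0$ for $0\le j\le k-\ell$. By \eqref{eq:actual}, that condition holds for $\partial$ and $\bar\partial$ at all points near $s$. So these $B^{(j)}$ are constant along $t$, and by $(*)$ they are constant on $L$ near $t(s)$. Again no $\theta_\delta$ has a pole at $\mu_i$.

\medskip
In each case the conclusion holds on a nonempty open set of parameters $s$. We can therefore treat the finitely many $i$ one after another. Lemma \ref{lem:b} is proved.

\subsection{End of the proof}

By Theorem \ref{thm:cont}, $t$ is real-analytic on $\Sigma$. Write $W_1=a_1(x)\mu+a_2(x)\mu^2+\cdots$. The functions $a_1,a_2$ are smooth in $x$, and they are now known to be real-analytic in $s$. In Case I this says that they are real-analytic near $x_0$.

In Case II, let $f$ be one of them. The angle $\varphi$ in \S\ref{sec:cases} was arbitrary, so by compactness of the circle
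$$f(\varepsilon e^{i\varphi})=\sum_{n\geq0}\varepsilon^nf_n(\varphi),\qquad |f_n|\le C^{n+1},$$
for all $\varphi$ and all small $\varepsilon$. Since $f$ is smooth, $\varepsilon^nf_n(\varphi)$ is the homogeneous part $\sum_{k+l=n}c_{kl}z^k\bar z^l$ of its Taylor series. The $c_{kl}$ are Fourier coefficients of $f_n$, so $|c_{kl}|\le C^{k+l+1}$. Hence the Taylor series converges to $f$, and $f$ is real-analytic near $x_0$.

Now $e^{-u}=a_1$, and the terms of order $\mu^2$ in $\Xi W_1=0$ give
$$b\,a_1=\partial_{\bar z}a_2+2u_{\bar z}a_2 .$$
So $u$ and $b$ are real-analytic near $x_0$. The point $x_0$ was arbitrary, and changes of isothermal coordinates are real-analytic. This proves the statement about $g$ and $\beta$.

Let $F$ be any fibrewise analytic integral. For $|\mu|\ne1$ the equations $\Xi F=\partial_{\bar\mu}F=0$ are the Cauchy--Riemann equations of a complex structure that we now know to be real-analytic. So $F$ is real-analytic for $|\mu|\neq1$. Cauchy's formula in $\mu$, over two circles on either side of $|\mu|=1$, shows that $F$ is real-analytic on $S^*U$ as well.

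For the converse, let $g$ and $\beta$ be real-analytic. Take a coordinate disc around $x_0$ so small that every trajectory starting over $x_0$ reaches its boundary circle, and does so transversally. The same then holds over a neighbourhood $U$ of $x_0$. Assign to each point of $S^*U$ the pair $(z,\mu)$ at which its trajectory first reaches the circle. This is a real-analytic submersion into a 2-torus, and it is constant along trajectories. The pullbacks of $\mathrm{Re}\,z$ and $\mathrm{Re}\,\mu$ are functionally independent real-analytic integrals on $S^*U$.

Theorem \ref{thm:mag} is proved, and Theorem \ref{thm:main} is its special case $\beta=0$.

\end{document}
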